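\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\mcL}{\mathcal L}
\newcommand{\xray}{\mathcal H}
\newcommand{\bF}{\mathbf F}
\newcommand{\co}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
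\newtheorem{ex}[theorem]{Example}

\title{Equivariant Vector Bundles of Low Rank on $T$-Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and S\"u\ss{} described equivariant vector bundles on factorial $T$-varieties by filtrations on a quotient stack. We extend this description to all normal $T$-varieties, and prove a sharp purity theorem for its compatibility condition in the smooth case. It follows that a bundle of rank less than $n$ on $\PP^n$ splits as soon as it is equivariant for the scaling of one coordinate, which is the optimal form of their splitting theorem. We then treat arbitrary faithful torus actions on $\PP^n$. If the torus has dimension at least $2\log_2(2n)$, every equivariant bundle of rank less than $n$ is either split or a generalized null correlation bundle, and we determine exactly when the second case occurs.
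\end{abstract}

\maketitle

\section{Introduction}

In \cite{IS}, Ilten and S\"u\ss{} carried Klyachko's classification of toric vector bundles \cite{Kly} over to torus actions of higher complexity. They obtained an equivalence of categories on factorial varieties, and deduced a splitting theorem on projective space. The aim of this article is to strengthen both results, and then to extend the splitting theorem to torus actions for which the filtrations give no direct information.

We work over an algebraically closed field $K$ of any characteristic. Let $T$ be a non-trivial torus with character lattice $M$, and let $X$ be a $T$-variety, that is, a normal variety with a faithful $T$-action. Let $W\subset X$ be the locus of points with finite stabilizer, and set $Z=[W/T]$. We identify sheaves on $Z$ with equivariant sheaves on $W$. For $u\in M$, we write $\mcL_u$ for the trivial line bundle on $W$ with a generator of weight $u$. The invariant prime divisors $D_\rho$ disjoint from $W$ are indexed by a finite set $\xray$ of primitive one-parameter subgroups.

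\begin{definition}\label{def:filt}
\begin{enumerate}
\item A \emph{$(Z,\xray)$-filtration} is a vector bundle $\E$ on $Z$ with, for each $\rho\in\xray$, a decreasing filtration by saturated subsheaves $\E^\rho(i)$, equal to $\E$ for $i\ll0$ and to $0$ for $i\gg0$. Morphisms are maps of bundles preserving all filtrations.
\item It is \emph{strictly compatible} at an orbit $\co\subset X$ if there are an invariant open set $U\subset W$, containing every orbit of $W$ whose closure contains $\co$, and an isomorphism $\E|_U\cong\bigoplus_j\mcL_{u_j}|_U$ under which
\[
\E^\rho(i)|_U=\bigoplus_{u_j(\rho)\geq i}\mcL_{u_j}|_U\qquad\text{whenever }\co\subset D_\rho .
\]
\end{enumerate}
\end{definition}

This differs from \cite{IS} in two ways. The summands are the particular line bundles $\mcL_u$ rather than arbitrary ones, and the $\E^\rho(i)$ need not be sub-bundles. The second change is needed even for smooth $X$, see Example \ref{ex:sharp}. Let $\bF$ be the functor of \cite{IS}, which restricts a bundle to $W$ and filters it by order of vanishing along the $D_\rho$.

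\begin{theorem}\label{thm:main}
Let $X$ be any $T$-variety.
\begin{enumerate}
\item The functor $\bF$ is an equivalence between $T$-equivariant vector bundles on $X$ and $(Z,\xray)$-filtrations which are strictly compatible at every orbit.
\item Suppose that $X$ is smooth. Let $C\subset X$ be closed and invariant, and suppose that each component of $C$ lies with codimension greater than $r$ in a component of the fixed locus of some non-trivial subtorus. Then a filtration of rank $r$ which is strictly compatible at all orbits outside $C$ is strictly compatible at all orbits.
\end{enumerate}
\end{theorem}

Part (1) removes the factoriality hypothesis from \cite[Theorem 1.2]{IS}. For projective varieties of complexity one, a different classification, by maps to buildings, was given in \cite{DGKM}. Part (2) applies, for instance, to any invariant closed subset of $\bigcup D_\rho$ of codimension at least $r+2$ in $X$. Its bound is optimal for every $r\geq2$. Its toric ancestor is Klyachko's Helly-type theorem \cite[Theorem 6.1.2]{Kly}.

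Our applications concern projective space. Kaneyama showed that toric bundles of rank $r<n$ on $\PP^n$ split as sums of line bundles, and classified those of rank $n$ \cite{Kan}. For the torus $(K^*)^m$ scaling $m$ of the coordinates, Ilten and S\"u\ss{} proved splitting when $r<\min\{n,m+3\}$, and left open whether the condition involving $m$ is needed \cite[Section 8]{IS}. Stapleton gave a direct proof in rank two \cite{Sta}. We show that the condition can be dropped.

\begin{theorem}\label{thm:split}
Let $K^*$ act non-trivially on $\PP^n$, fixing pointwise a linear subspace of dimension at least $r$. Then every equivariant bundle of rank $r$ splits. In particular, for every $m\geq1$, all $(K^*)^m$-equivariant bundles of rank less than $n$ split.
\end{theorem}

The tangent bundle shows that the last statement is optimal.

Now let any torus $T$ of dimension $k$ act faithfully on $\PP^n$, with weights $w_0,\ldots,w_n\in M$. Typically $\xray$ is empty, and Theorem \ref{thm:split} reaches only ranks below $k$. There may also be non-split bundles of rank $n-1$. A \emph{generalized null correlation bundle} is the cohomology of a monad
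\[
\CO(a)\longrightarrow\bigoplus_{j=0}^n\CO(b_j)\longrightarrow\CO(c),\qquad a<b_j<c .
\]
We call the weights \emph{paired} if $\{0,\ldots,n\}$ can be partitioned into pairs $\{i,j\}$ such that the relative interiors of the segments $[w_i,w_j]\subset M_\QQ$ have a common point. Here a segment may be a single point. Our principal result on $\PP^n$ reaches ranks exponential in $k$.

\begin{theorem}\label{thm:log}
Let $\V$ be a non-split $T$-equivariant bundle of rank $r\leq n$ on $\PP^n$, and suppose that
\[
r\leq 2^{k/2-1}\qquad\text{or}\qquad r<\binom k2 .
\]
Then $\V$ is the cohomology of a monad $\mathcal A\to\mathcal B\to\mathcal C$ of sums of equivariant line bundles with $\rk\mathcal A\leq1$ and $\rk\mathcal C\leq1$. If $r<n$, then $n$ is odd, $r=n-1$, the bundle $\V$ is a generalized null correlation bundle, and the weights are paired.
\end{theorem}

\begin{cor}\label{cor:min}
If $k\geq2\log_2(2n)$, the least rank of a non-split $T$-equivariant bundle on $\PP^n$ is $n-1$ if the weights are paired, and $n$ otherwise.
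\end{cor}

The ranks $n-1$ and $n$ also appear in a theorem of Mohan Kumar, Peterson and Rao \cite{KPR}, which assumes that $H^i_*(\V)=0$ for $1<i<n-1$. We make no assumption on cohomology. Instead, we represent $\V$ by a short complex of free modules, and bound the number of its generators by an isoperimetric inequality for graphs. We do not know whether the logarithm can be replaced by a constant, see Remark \ref{rem:open}.

Theorem \ref{thm:main} is proved in Sections \ref{sec:F} and \ref{sec:comp}, and Theorem \ref{thm:split} in Section \ref{sec:split}. Section \ref{sec:complexes} contains the estimates for free complexes, and Section \ref{sec:tori} the proof of Theorem \ref{thm:log}.

\section{Preliminaries}

\subsection{Torus Actions}\label{sec:actions}
We use three facts from \cite[Section 2.2]{IS}. First, $X$ is covered by invariant affine open sets. Second, if an equivariant coherent sheaf is locally free at a point, then it has a basis of semi-invariant sections on an invariant neighbourhood of that point. Third, $\rho\in\xray$ fixes $D_\rho$ pointwise, and a non-zero rational function of weight $u$ has order $-u(\rho)$ along $D_\rho$.

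\begin{lemma}\label{lem:orbit}
Let $Y\subset X$ be an irreducible invariant closed subset meeting $W$. Then every orbit $\co\subset Y$ lies in the closure of an orbit of $Y\cap W$.
\end{lemma}

\begin{proof}
After passing to an invariant affine neighbourhood of $\co$ and inverting a semi-invariant function, we may assume that $Y=\Spec R$ and that $\co$ is closed. Fix finitely many homogeneous generators of $R$. Their weights span $M_\QQ$, since $Y$ meets $W$. Choose $u$ with $R_u\neq0$ lying in no proper subspace spanned by some of these weights.

The map $\Proj\bigoplus_{l\geq0}R_{lu}\to\Spec R_0$ is proper and dominant, hence surjective. So there is a point $y\in Y$, with the same image in $\Spec R_0$ as $\co$, at which some function of weight $lu$ with $l>0$ is non-zero. By the choice of $u$, the weights of the generators not vanishing at $y$ span $M_\QQ$. Thus $y\in W$. The closure of $Ty$ contains the unique closed orbit in its fiber over $\Spec R_0$, which is $\co$.
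\end{proof}

\subsection{Punctured Spectra}
Let $(A,\fm)$ be a regular local ring and $U=\Spec A\setminus\{\fm\}$. The first lemma below is a form of Faltings' bound for the non-free locus of a torsion-free module \cite{Fal}, see also \cite{EHU}. The second goes back to Horrocks \cite{Hor}. We include short proofs.

\begin{lemma}\label{lem:faltings}
If $\dim A>r\geq1$, then every sub-bundle $\F\subset\CO_U^r$ is a direct summand. In particular, $H^0(U,\F)$ is a direct summand of $A^r$.
\end{lemma}

\begin{proof}
We use induction on $r$, and may assume that $0<f=\rk\F<r$. Let $e$ be the first basis vector of $\CO_U^r$ and $e^*$ the first coordinate function. Let $Z_1$ be the zero locus of $e$ in $\CO_U^r/\F$, and $Z_2$ that of $e^*$ in $\F^*$. They are disjoint, because $e^*(e)=1$.

If both were non-empty, they would contain primes $\fp_1$ and $\fp_2$ of heights at most $r-f$ and $f$. By Serre's inequality \cite[Chapter V, Theorem 3]{Ser}, a minimal prime over $\fp_1+\fp_2$ has height at most $r$. It would therefore lie in $U$, and hence in $Z_1\cap Z_2$. So one of the two loci is empty.

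Replacing $\F$ by its annihilator exchanges the loci, so we may assume that $Z_1=\emptyset$. Then $\F$ is a sub-bundle of $\CO_U^r/\CO_Ue$, and by induction there is a retraction onto $\F$. The last claim holds because $H^0(U,\CO_U)=A$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $\dim A\geq4$, and let $t\in\fm\setminus\fm^2$. A bundle $\V$ on $U$ which is trivial on $U'=U\cap\{t=0\}$ is trivial.
\end{lemma}

\begin{proof}
As $H^1(U',\CO)=0$, the element $t$ acts surjectively on the finitely generated module $H^1(U,\V)$, which thus vanishes. A trivialization on $U'$ therefore lifts to a map $\CO_U^r\to\V$. Since $\det\V$ is trivial, the determinant of this map is an element of $A$. It has no zeros on $U'$, so it is a unit.
\end{proof}

\subsection{Projective Space}\label{sec:proj}
Write $H^i_*(\V)=\bigoplus_lH^i(\PP^n,\V(l))$. By Horrocks' criterion, a bundle splits if and only if its restriction to a given linear subspace of dimension at least two does \cite{Hor}.

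\begin{lemma}\label{lem:lefschetz}
Let $L\subset\PP^n$ be a linear subspace of dimension $k$. If $0<i<k$ and $H^i_*(\V|_L)=0$, then $H^j_*(\V)=0$ for $i\leq j\leq i+n-k$.
\end{lemma}

\begin{proof}
By induction we may take $L$ to be a hyperplane. Its equation acts surjectively on $H^i_*(\V)$ and injectively on $H^{i+1}_*(\V)$. Both modules have finite length, so both vanish.
\end{proof}

If $T$ acts with weights $w_i$, we grade $S=K[x_0,\ldots,x_n]$ by $\Lambda=\ZZ\oplus M$, with $\deg x_i=\delta_i=(1,w_i)$. For a faithful action, the $\delta_i$ span $\Lambda_\QQ$. If $\V$ is equivariant, then $H^0_*(\V)$ is a $\Lambda$-graded reflexive module. It is free exactly when $\V$ splits, and then $\V$ splits equivariantly.

If $\delta_0,\ldots,\delta_l$ are linearly independent, then any equivariant bundle on $\Proj K[x_0,\ldots,x_l]$ has a toric structure. Indeed, its module decomposes according to the cosets of $\ZZ\delta_0+\cdots+\ZZ\delta_l$, and each summand is $\ZZ^{l+1}$-graded after a shift.

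Finally, we use \emph{Macaulay's bound} on the height of maximal minors \cite{EN} in the following form. Consider a homogeneous matrix with $t\geq1$ rows over a polynomial ring in $\nu\geq1$ variables, whose entries have no constant term. If its cokernel has finite length, then it has at least $t+\nu-1$ non-zero columns.

\section{The Functor $\bF$}\label{sec:F}

Choose rational functions $\chi^u\neq0$ of weight $u$ on $X$, multiplicatively in $u\in M$. For a bundle $\E$ on $Z$, let $E$ be the $K(X)^T$-vector space of its invariant rational sections. The rational sections of weight $u$ form the space $\chi^uE$, and saturated subsheaves of $\E$ correspond to subspaces of $E$.

Let $\V$ be an equivariant reflexive sheaf on $X$ such that $\E=\V|_W$ is locally free. Non-zero invariant functions have order zero along $D_\rho$. Hence the elements of $E$ of order at least $i$ along $D_\rho$ form a subspace $E^\rho(i)$. These subspaces define the $(Z,\xray)$-filtration $\bF(\V)$.

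\begin{prop}\label{prop:reflexive}
The functor $\bF$ is an equivalence between equivariant reflexive sheaves on $X$ which are locally free on $W$, and $(Z,\xray)$-filtrations.
\end{prop}

\begin{proof}
A rational section of a reflexive sheaf is regular if it is so in codimension one. Thus an equivariant map $\V|_W\to\V'|_W$ extends to $X$, necessarily uniquely, if and only if it preserves regularity along each $D_\rho$. This can be tested on semi-invariant sections. For $e\in E$, the section $\chi^ue$ is regular along $D_\rho$ exactly when $e\in E^\rho(u(\rho))$. As $\rho$ is primitive, it follows that $\bF$ is fully faithful.

Conversely, consider a $(Z,\xray)$-filtration. For each $\rho$, choose a basis $e_j$ of $E$ and weights $u_j$ such that $E^\rho(i)$ is spanned by the $e_j$ with $u_j(\rho)\geq i$. The rational sections of $\E$ which are regular on $W$, and which along each $D_\rho$ lie in the $\CO_{X,D_\rho}$-span of the corresponding $\chi^{u_j}e_j$, form an equivariant reflexive sheaf. Its image under $\bF$ is the given filtration.
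\end{proof}

\begin{ex}\label{ex:sharp}
Let $r\geq2$, and let $K^*$ act on $X=\Spec K[t,y_1,\ldots,y_r]$ by scaling $t$. Let $\V$ be generated by $e_0,\ldots,e_r$ subject to $te_0+\sum y_je_j=0$, with $e_1,\ldots,e_r$ invariant. This sheaf is reflexive of rank $r$, and it fails to be locally free exactly at the origin. The origin has codimension $r$ in the fixed divisor $t=0$. By Proposition \ref{prop:free} below, the bound in Theorem \ref{thm:main}(2) is therefore optimal.

Here $Z=\A^r$, and $\E^\rho(1)$ is generated by $\sum y_je_j$, so it is not a sub-bundle of $\E=\CO_Z^r$. Removing the origin from $X$ does not change $Z$, and turns $\V$ into a vector bundle. Thus saturated subsheaves must be allowed in Definition \ref{def:filt}.
\end{ex}

\section{Compatibility Conditions}\label{sec:comp}

We first identify strict compatibility with local freeness.

\begin{prop}\label{prop:free}
A sheaf $\V$ as in Proposition \ref{prop:reflexive} is locally free along an orbit $\co$ if and only if $\bF(\V)$ is strictly compatible at $\co$.
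\end{prop}

\begin{proof}
Suppose that $\V$ has a basis $s_j$ of weights $u_j$ on an invariant neighbourhood $X'$ of $\co$. Then $X'$ contains all orbits whose closure contains $\co$. The invariant section $\chi^{-u_j}s_j$ has order $u_j(\rho)$ along any $D_\rho\supset\co$. So strict compatibility holds with $U=X'\cap W$.

Conversely, let $U$ and $u_j$ be as in Definition \ref{def:filt}. The closure of $W\setminus U$ does not contain $\co$, by Lemma \ref{lem:orbit} applied to its components. Remove from $X$ this closure and all $D_\rho$ not containing $\co$. We obtain an invariant neighbourhood $X'$ of $\co$ with $X'\cap W=U$. On $X'$, the sheaf $\V$ and the free sheaf with generators of weights $u_j$ have isomorphic filtrations. They are isomorphic by Proposition \ref{prop:reflexive}.
\end{proof}

The second part of Theorem \ref{thm:main} rests on the following purity statement.

\begin{theorem}\label{thm:purity}
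Let $K^*$ act non-trivially on a smooth variety, and let $\V$ be an equivariant reflexive sheaf of rank $r$. Let $C$ be an irreducible component of the locus where $\V$ is not locally free. If $C$ lies in a component $Y$ of the fixed locus, then $\codim_YC\leq r$.
\end{theorem}

\begin{proof}
Suppose that $\codim_YC>r$. We restrict $\V$ to a slice having only one direction normal to $Y$, show that it becomes free there, and then apply Lemma \ref{lem:lift}.

Let $\Spec R$ be an invariant affine open set meeting $C$, so that $R$ is $\ZZ$-graded. Let $\fp$ be the prime of $C$, and let $I\subset\fp$ be generated by the homogeneous elements of non-zero degree. Replace $R$ by its localization at $R_0\setminus\fp$. Then $\fp$ contains every proper homogeneous ideal, so every graded module embeds in its localization at $\fp$. The fixed scheme is smooth \cite{Iv}, so $A=R/I=\CO_{Y,C}$ is a regular local ring, of dimension greater than $r$. Let $\fm$ be its maximal ideal.

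Choose minimal homogeneous generators $t_1,\ldots,t_c$ of $I$, all of non-zero degree. We have $c\geq1$, since the action is non-trivial. As $R_\fp$ and $A$ are regular, the $t_i$ are part of a regular system of parameters of $R_\fp$. Put $t=t_1$ and $R'=R/(t_2,\ldots,t_c)$. Reversing the grading if necessary, assume that $\deg t>0$. The ring $R'$ is a domain in which every homogeneous element of non-zero degree is divisible by $t$. By Krull's intersection theorem it vanishes in negative degrees. Hence $R'_0=A$ and $R'=A[t]$.

Let $V$ be the graded $R$-module of $\V$, and let $V'$ be the double dual of $V\otimes R'$. At every prime strictly contained in $(\fm,t)$, the module $V\otimes R'$ is free and agrees with $V'$. Splitting $V'$ according to degrees modulo $\deg t$ and regrading, we may assume that $\deg t=1$. Multiplication by $t$ then gives a chain of finitely generated $A$-modules
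\[
\cdots\subset V'_{j-1}\subset V'_j\subset\cdots\subset E,
\]
with $V'_j=0$ for $j\ll0$ and $V'_j=E$ for $j\gg0$.

The module $V'[t^{-1}]=E\otimes_AA[t^{\pm1}]$ is free at the prime $\fm R'$. By faithful flatness, $E$ is free of rank $r$. For a prime $\fq\neq\fm$ of $A$, the module $V'$ is free at $(\fq,t)$, so $V'/tV'=\bigoplus_jV'_j/V'_{j-1}$ is free at $\fq$. The $V'_j$ therefore define sub-bundles of $E$ on the punctured spectrum of $A$. Since $V'$ is reflexive, each non-zero $V'_j$ has depth at least two, and so is the module of sections of its sub-bundle. By Lemma \ref{lem:faltings}, every $V'_j$ is a direct summand of $E$. Hence all $V'_j/V'_{j-1}$ are free, and so is $V'$.

We have shown that $\V$ is trivial on the punctured spectrum of $R_\fp/(t_2,\ldots,t_c)$, a ring of dimension at least three. Applying Lemma \ref{lem:lift} $c-1$ times, it is trivial on the punctured spectrum of $R_\fp$. Being reflexive, $V_\fp$ is then free, which is a contradiction.
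\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{prop:reflexive} and \ref{prop:free}. In part (2), the same propositions give a reflexive sheaf whose non-free locus lies in $C$. Any component of this locus would lie with codimension greater than $r$ in a fixed component of a non-trivial one-parameter subgroup. The locus is therefore empty by Theorem \ref{thm:purity}.
\end{proof}

\section{Splitting of Equivariant Bundles on $\PP^n$}\label{sec:split}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Lift the action to $\A^{n+1}$ so that it is trivial on the cone over the fixed subspace. The module $H^0_*(\V)$ defines an equivariant reflexive sheaf which is locally free away from the origin. The origin has codimension at least $r+1$ in the fixed locus, so the module is free by Theorem \ref{thm:purity}. For the last claim, note that each factor of $(K^*)^m$ fixes a hyperplane pointwise.
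\end{proof}

\begin{rem}
Applied at the origin of $\A^{n+1}$, Lemma \ref{lem:faltings} shows that all sub-bundles and quotient bundles of a split bundle of rank at most $n$ on $\PP^n$ split. Thus the question in \cite[Section 8]{IS} has a negative answer.
\end{rem}

We will need a refinement for toric bundles. To our knowledge it goes back to Klyachko \cite{Kly}; we give a proof.

\begin{prop}\label{prop:binom}
Let $\V$ be a toric bundle on $\PP^k$ with $H^i_*(\V)\neq0$ for some $0<i<k$. Then $\rk\V\geq\binom ki$.
\end{prop}

\begin{proof}
For $i=1$ and $i=k-1$ this follows from Theorem \ref{thm:split}. Let $2\leq i\leq k-2$, and use induction on $k$. Grade $V=H^0_*(\V)$ by the one-parameter subgroup scaling $x_k$. As in the proof of Theorem \ref{thm:purity}, the pieces $V_j$ form a chain of submodules of the free $K[x_0,\ldots,x_{k-1}]$-module $V/(x_k-1)V$. They define toric sub-bundles $\F_j$ of a split bundle $\E$ on $\PP^{k-1}$.

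The complement of $U=(\A^k\setminus0)\times\A^1$ in $\A^{k+1}\setminus0$ has codimension $k>i$. Hence $H^i_*(\V)$ injects into $H^i(U,\widetilde V)=\bigoplus_jH^i_*(\F_j)$. For some $j$ we thus have $H^{i-1}_*(\E/\F_j)\cong H^i_*(\F_j)\neq0$, and
\[
\rk\V=\rk\F_j+\rk\E/\F_j\geq\binom{k-1}{i}+\binom{k-1}{i-1}=\binom ki.\qedhere
\]
\end{proof}

\section{Minimal Complexes}\label{sec:complexes}

From now on, a torus of dimension $k$ acts faithfully on $\PP^n$. We use the notation of Section \ref{sec:proj}, and number the variables so that $\delta_0,\ldots,\delta_k$ is a basis of $\Lambda_\QQ$. For $l\leq k$, we let $\PP^l$ denote the subspace with coordinates $x_0,\ldots,x_l$.

\begin{definition}
A \emph{minimal complex} for an equivariant bundle $\V$ is a bounded complex $F$ of finitely generated $\Lambda$-graded free $S$-modules, whose differentials have entries without constant term, and whose sheafification has cohomology $\V$ in degree zero and none elsewhere. We write $s=s(F)$ for the total rank of its odd terms.
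\end{definition}

If $r=\rk\V$, the total rank of $F$ is $2s+r$. The sheafified complex is locally split. Hence duals of minimal complexes, and their restrictions to coordinate subspaces, are again minimal complexes. The following construction is due to Horrocks \cite{Hor}.

\begin{lemma}\label{lem:complex}
Let $1\leq p<n/2$, and suppose that $H^i_*(\V)=0$ for $p<i<n-p$. Then $\V$ has a minimal complex concentrated in degrees $-p,\ldots,p$.
\end{lemma}

\begin{proof}
Let $G^0\to\cdots\to G^{n-1}$ be the dual of a minimal graded free resolution of $H^0_*(\V^*)$. Its sheafification is a right resolution of $\V$ by split bundles, so $H^i(G)=H^i_*(\V)$ for $0\leq i<n$. Let $F$ be a minimal graded free resolution of the truncation $\tau_{\leq p}G$. This is a minimal complex for $\V$, and $F^j=0$ for $j>p$.

The cohomology of $\tau_{>p}G$ lies in degrees at least $n-p$. As $S$ has global dimension $n+1$, the cohomology of $\tau_{>p}G\otimes^LK$ lies in degrees at least $-p-1$. The triangle $F\to G\to\tau_{>p}G$ now gives $F^j\otimes K=0$ for $j<-p$.
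\end{proof}

\subsection{Matchings}
A \emph{matching} on a set is a collection of disjoint pairs of its elements. We fix homogeneous bases of all graded free modules.

\begin{lemma}\label{lem:matching}
Let $F$ be a minimal complex. For each $i$, there is a matching of $s$ pairs on the basis of $F$ such that the two members of each pair lie in consecutive terms, and their $\Lambda$-degrees differ by a non-zero multiple of $\delta_i$.
\end{lemma}

\begin{proof}
Evaluate the differentials at the $i$th coordinate point, obtaining linear maps $\partial^j$. The resulting complex has cohomology of total dimension $r$, so $\sum_j\rk\partial^j=s$. In the basis $B^j$ of $F^j$, choose a set $P^j$ of $\rk\partial^j$ elements with independent images. Then $\ker\partial^j$ meets the span of $P^j$ trivially. So the submatrix of $\partial^{j-1}$ with columns $P^{j-1}$ and rows $B^j\setminus P^j$ has independent columns.

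A non-zero term in one of its maximal minors matches $P^{j-1}$ into $B^j\setminus P^j$ along non-zero entries. As $j$ varies, this gives $s$ disjoint pairs. An entry which is non-zero at the $i$th coordinate point contains a monomial $x_i^a$ with $a>0$, and so has degree $a\delta_i$.
\end{proof}

The next lemma is a variant of the edge-isoperimetric inequality for the discrete cube. We follow the standard entropy argument, cf.\ \cite{CGFS}.

\begin{lemma}\label{lem:entropy}
Let $\lambda_1,\ldots,\lambda_e$ be functions on a set with $v\geq1$ elements, and let $\phi$ be the number of values taken by $(\lambda_1,\ldots,\lambda_e)$. Let $E_1,\ldots,E_e$ be matchings on this set. Suppose that the members of each pair in $E_i$ have different values of $\lambda_i$, and equal values of $\lambda_j$ for all $j>i$. Then
\[
2\sum_i|E_i|\leq v\log_2\phi .
\]
\end{lemma}

\begin{proof}
Let $0\leq\theta\leq1/2$. A probability distribution whose largest mass $P$ is at most $1-\theta$ has entropy at least $2\theta$, in base two. Indeed, if $P\leq1/2$, the entropy is at least $1$. Otherwise it is at least that of $(P,1-P)$, which is at least $2(1-P)$ by concavity.

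Regard the $\lambda_i$ as random variables for the uniform measure. Consider a level set of $(\lambda_{i+1},\ldots,\lambda_e)$ with $y$ elements which contains $m$ pairs of $E_i$. On it, no value of $\lambda_i$ occurs more than $y-m$ times. So $\lambda_i$ has entropy at least $2m/y$ there. Averaging over level sets gives $H(\lambda_i\mid\lambda_{i+1},\ldots,\lambda_e)\geq2|E_i|/v$. By the chain rule, these conditional entropies add up to $H(\lambda_1,\ldots,\lambda_e)\leq\log_2\phi$.
\end{proof}

\subsection{Upper Bounds}
We now bound the size of a short minimal complex in terms of the rank.

\begin{prop}\label{prop:upper}
Let $F$ be a minimal complex for a bundle $\V$ of rank $r\geq1$, concentrated in degrees $-p,\ldots,p$, where $1\leq p<k/2$. Then
\[
2(k-2p)\,s\leq(2s+r)\log_2r .
\]
\end{prop}

\begin{proof}
Let $\lambda_0,\ldots,\lambda_k$ be the basis dual to $\delta_0,\ldots,\delta_k$. Through degrees, we view the $\lambda_i$ as functions on the basis of $F$. We apply Lemma \ref{lem:entropy} to $\lambda_{2p+1},\ldots,\lambda_k$ and the corresponding matchings of Lemma \ref{lem:matching}. It remains to show that $\phi\leq r$.

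The restriction of $F$ to $\PP^{2p}$ is a direct sum of $\phi$ non-zero complexes, one for each value of $(\lambda_{2p+1},\ldots,\lambda_k)$. Each such complex $F'$ is a minimal complex for a direct summand of $\V|_{\PP^{2p}}$. It suffices to show that this summand is non-zero.

If it were zero, the sheafification of $F'$ would be exact. Let $F'^j$ be the last non-zero term. The kernel of the sheaf map given by $F'^{j-1}\to F'^j$ would have a resolution of length at most $2p-2$ by split bundles on $\PP^{2p}$. Its $H^1_*$ would therefore vanish. Then $F'^{j-1}\to F'^j$ would be surjective, contradicting minimality.
\end{proof}

For three-term complexes there is a second estimate, which is better when $k$ is small.

\begin{prop}\label{prop:small}
Let $2\leq l\leq k$, and let $F^{-1}\to F^0\to F^1$ be a minimal complex for a bundle of rank $r$ on $\PP^l$. Then
\[
r\geq t(l-1)-\binom t2+1\qquad\text{for }1\leq t\leq s .
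\]
\end{prop}

\begin{proof}
If the bundle were split, then so would be the kernel sheaf of $F^0\to F^1$, being an extension of split bundles. The map $F^0\to F^1$ would be surjective, forcing $F^1=0$. Dually, $F^{-1}=0$. Thus $s\geq1$ implies that the bundle is non-split, and $r\geq l$ by Theorem \ref{thm:split}. This settles the cases $t=1$ and $l=2$.

For $t\geq2$ and $l\geq3$ we use induction on $l$. Restrict $F$ to $\PP^{l-1}$ and decompose it by the values of the form $\lambda_l$ above. Let $r_j$ and $s_j$ be the invariants of the summands. If only one $s_j$ is non-zero, then Lemma \ref{lem:matching} for $i=l$ provides $s$ basis elements of $F^0$ in the other summands. So $r\geq r_j+s\geq r_j+t$, and the claim follows. Otherwise, write $t$ as a sum of at least two positive integers $t_j\leq s_j$. Since $\sum_{i<j}t_it_j\geq t-1$, we get
\[
r\geq\sum_j\Big(t_j(l-2)-\binom{t_j}2+1\Big)\geq t(l-2)-\binom t2+(t-1)+2 .\qedhere
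\]
\end{proof}

\subsection{Lower Bounds}
The estimates so far involve only $k+1$ of the variables. The next one uses all of them. Set $d=k+1$.

\begin{prop}\label{prop:lower}
Let $F^0\to F^1$ be a map of $\Lambda$-graded free $S$-modules, whose entries have no constant term and whose cokernel has finite length. Let $c=\rk F^1\geq1$, and put $b=\rk F^0-(n+1-d)$. Then
\begin{align}
b&\geq td-\binom t2\qquad\text{for }1\leq t\leq c,\label{eq:quad}\\
2dc&\leq(b+c)\log_2(b+c).\label{eq:iso}
\end{align}
\end{prop}

\begin{proof}
The $\delta_j$ span a pointed cone $\sigma$ of dimension $d$. Choose a complete flag of faces $0=\sigma_0\subset\cdots\subset\sigma_d=\sigma$. For $1\leq i\leq d$, choose a linear form $\mu_i$ which vanishes on $\sigma_{i-1}$ and is positive on $\sigma_i\setminus\sigma_{i-1}$. Say that $x_j$ has \emph{level} $i$ if $\delta_j\in\sigma_i\setminus\sigma_{i-1}$. Let $n_i\geq1$ be the number of such variables, so that $\sum n_i=n+1$.

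We call the basis elements of $F^1$ rows and those of $F^0$ columns, and evaluate the $\mu_i$ on their degrees. A column $\beta$ is an \emph{$i$-neighbour} of a row $\gamma$ if
\[
\mu_i(\beta)>\mu_i(\gamma)\qquad\text{and}\qquad\mu_l(\beta)=\mu_l(\gamma)\ \text{ for all }l>i .
\]
For given $\beta$ and $\gamma$, this holds for at most one $i$. If we set all variables not of level $i$ to zero, only entries joining a row to one of its $i$-neighbours can survive. The cokernel of any set of rows still has finite length. Macaulay's bound thus gives:
\begin{equation}\label{eq:hall}
\text{any $t\geq1$ rows together have at least $t+n_i-1$ $i$-neighbours.}
\end{equation}

We next discard the surplus of $n_i-1$ columns at each level, without affecting the other levels. Among the rows for which $(\mu_d,\ldots,\mu_{i+1})$ is lexicographically smallest, let $\gamma_i$ be one with $\mu_i$ largest. Let $\beta$ be an $i$-neighbour of $\gamma_i$. We claim that $\beta$ is not an $l$-neighbour of any row $\gamma$ for $l\neq i$. If $l>i$, such a $\gamma$ would be lexicographically smaller than $\gamma_i$. If $l<i$, it would agree with $\gamma_i$ in $\mu_d,\ldots,\mu_{i+1}$ and have larger $\mu_i$. Both are impossible.

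For each $i$, delete $n_i-1$ of the $i$-neighbours of $\gamma_i$. By the claim these sets of columns are disjoint, so $b$ columns remain. By the claim and \eqref{eq:hall}, any $t$ rows still have at least $t$ $i$-neighbours. Hall's marriage theorem gives injections $m_1,\ldots,m_d$ from the rows to the remaining columns such that $m_i(\gamma)$ is an $i$-neighbour of $\gamma$. Lemma \ref{lem:entropy}, applied to these $d$ matchings with $\phi\leq v=b+c$, yields \eqref{eq:iso}.

For \eqref{eq:quad}, consider the $d$-element sets $\{m_1(\gamma),\ldots,m_d(\gamma)\}$. Suppose that $m_i(\gamma)=m_l(\gamma')$ with $\gamma\neq\gamma'$. Then $i\neq l$, say $i>l$. It follows that $i$ is the largest index with $\mu_i(\gamma)\neq\mu_i(\gamma')$, and that $\mu_i(\gamma)<\mu_i(\gamma')$. The common column is therefore determined by the unordered pair of rows. So any two of our sets share at most one element, and $t$ of them cover at least $td-\binom t2$ columns.
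\end{proof}

\section{Arbitrary Torus Actions on $\PP^n$}\label{sec:tori}

We need one numerical fact.

\begin{lemma}\label{lem:numerical}
If $k\geq8$ and $q=\lfloor(k+6)/8\rfloor+1$, then $\binom kq>2^{k/2-1}$.
\end{lemma}

\begin{proof}
For $k=8,9$ the left side is $28$ and $36$, and for $10\leq k\leq15$ it is at least $\binom{10}3=120>2^{6.5}$. Replacing $k$ by $k+8$ replaces $q$ by $q+1$. Since $q\geq2$ and $k-q\geq6$, we have $\binom k{q+1}\binom k{q-1}\geq\frac47\binom kq^2$. Vandermonde's identity and the inequality of arithmetic and geometric means give
\[
\binom{k+8}{q+1}\geq\binom k{q+1}+8\binom kq+28\binom k{q-1}\geq16\binom kq ,
\]
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Since $r\geq2$, either hypothesis gives $k\geq3$. The bundle $\V|_{\PP^k}$ is toric and non-split, so $r\geq k$ by Theorem \ref{thm:split}. We first show that $\V$ has a minimal complex with only three terms.

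Suppose that $r\leq2^{k/2-1}$. Together with $r\geq k$, this forces $k\geq8$. Let $p=\lfloor(k+6)/8\rfloor$, so that $2p+2\leq k$. By Lemma \ref{lem:numerical} and Proposition \ref{prop:binom}, we have $H^i_*(\V|_{\PP^k})=0$ for $p<i<k-p$. Lemmas \ref{lem:lefschetz} and \ref{lem:complex} then give a minimal complex $F$ for $\V$ in degrees $-p,\ldots,p$. Since
\[
k-2p\geq\tfrac32\big(\tfrac k2-1\big)\geq\tfrac32\log_2r ,
\]
Proposition \ref{prop:upper} yields $3s\leq2s+r$. Thus $s\leq r\leq n$.

Let $F^j$ be the last non-zero term, and suppose that $j\geq2$. By Macaulay's bound, $\rk F^{j-1}\geq n+\rk F^j$. The kernel sheaf of $F^{j-1}\to F^j$ therefore has rank at least $n$. It is non-split, as its $H^1_*$ is the non-zero cokernel of this map. It is also a quotient of the split bundle given by $F^{j-2}$. So both $F^{j-1}$ and $F^{j-2}$ have rank greater than $n$. One of them is an odd term, which contradicts $s\leq n$. The same argument applies to the dual complex. Hence $F$ is concentrated in degrees $-1,0,1$.

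Suppose instead that $r<\binom k2$. Then $k\geq4$, and Proposition \ref{prop:binom} together with Lemmas \ref{lem:lefschetz} and \ref{lem:complex} directly gives a minimal complex $F$ in degrees $-1,0,1$. In this case $s\leq k-2$. Otherwise, Proposition \ref{prop:small} with $l=k$ and $t=k-1$ would give $r>\binom k2$.

We next bound the outer terms, in both cases. Put $a=\rk F^{-1}$ and $c=\rk F^1$, so that $s=a+c$. The conclusion of the theorem is self-dual, so we may assume that $a\leq c$. Then $c\geq1$, as $\V$ is non-split. In the notation of Proposition \ref{prop:lower},
\[
b=r+a+c-(n+1-d)\leq2c+d-1 .
\]
Taking $t=c$ in \eqref{eq:quad} and rearranging, we obtain
\[
(c-1)\big(d-2-\tfrac c2\big)\leq1 .
\]
If $r<\binom k2$, then $c\leq d-3$, and this inequality forces $c=1$. If $r\leq2^{k/2-1}$, then $d\geq9$, and it forces $c=1$ or $c>d$.

Suppose that $c>d$. Taking $t=d$ in \eqref{eq:quad} gives $d-1<4c/d$. As $c\leq s\leq r$, it follows that
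\[
b+c<\Big(3+\frac4d\Big)c<4r\leq2^{(d+1)/2}.
\]
Now \eqref{eq:iso} yields $2d<(3+4/d)(d+1)/2$, that is, $d^2<7d+4$. This is false for $d\geq9$. Hence $c=1$ and $a\leq1$, which proves the first claim.

Finally, let $r<n$. By Macaulay's bound $\rk F^0\geq n+1$. So $a=1$, $\rk F^0=n+1$, and $r=n-1$. The differentials are given by homogeneous polynomials $f_0,\ldots,f_n$ and $g_0,\ldots,g_n$. Neither family has a common zero on $\PP^n$, so all these polynomials are non-zero. Thus $\V$ is a generalized null correlation bundle.

Twist $\V$ so that its monad is $\CO\to\bigoplus\CO(a_j)\to\CO(h)$, with $0<a_j<h$. Regard Chern classes as integers, and let $Q(x)=\sum_ic_i(\V)x^{n-1-i}$. By the Whitney formula, $\prod_j(x+a_j)-x(x+h)Q(x)$ is constant. Evaluating at $0$ and $-h$ gives $\prod a_j=\prod(a_j-h)$. Comparing signs, $n+1$ is even.

Suppose that exactly $\nu$ variables have degree $\delta$. At least $\nu$ of the $f_j$ are non-zero on the corresponding coordinate subspace, and their $\Lambda$-degrees are positive multiples of $\delta$. This accounts for all $n+1$ of the $f_j$, and the same holds for the $g_j$. After renumbering the basis of $F^0$, we thus have $\deg f_j=a_j\delta_j$ and $\deg g_j=(h-a_j)\delta_{\tau(j)}$ for a permutation $\tau$. The degree of $f_jg_j$ does not depend on $j$, and so neither does the point
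\[
z=\frac{a_jw_j+(h-a_j)w_{\tau(j)}}h\in M_\QQ .
\]
Hence $\tau$ injects the indices of the weights on any open ray from $z$ into those on the opposite ray. Opposite rays therefore carry equally many weights, which we pair off. The remaining weights equal $z$, and their number is even because $n+1$ is. So the weights are paired.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
The lower bounds follow from Theorem \ref{thm:log}, and the tangent bundle is non-split of rank $n$. Suppose that the weights are paired, and let $i'$ denote the partner of $i$. There are positive integers $a_i$ such that $a_i\delta_i+a_{i'}\delta_{i'}$ does not depend on $i$. Put $f_i=x_i^{a_i}$ and $g_i=\pm f_{i'}$, with opposite signs within each pair. Then $\sum f_ig_i=0$, so these polynomials define an equivariant monad. Its cohomology has rank $n-1$ and non-zero $H^1_*$, and so does not split.
\end{proof}

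\begin{rem}\label{rem:open}
Some hypothesis on $k$ is needed in Theorem \ref{thm:log}. In characteristic zero, Horrocks' parent bundle of rank three on $\PP^5$ is equivariant for $\mathrm{SL}_3$ \cite{AO}, and hence for a torus of dimension two. We do not know whether the conclusion of the theorem holds as soon as $k$ exceeds an absolute constant. Our argument starts from Proposition \ref{prop:binom}, which gives no vanishing once $r\geq2^k$.
\end{rem}

\end{document}
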